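\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Gh{\mathcal{G}}
\def\Eh{\mathcal{E}}
\def\Kak{\mathcal{K}}
\def\rsch{r_{\mathrm{sch}^0}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Extension degree and scheme length]{The extension degree needed to compute the scheme length of a symmetric tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi, Brachat and Mourrain proved that a form of degree $d$ has scheme length (cactus rank) at most $r$ if and only if it extends to a form of degree $\max\{d,2r-1\}$ whose middle catalecticant has rank at most $r$. We prove that any degree at least $r/2+4d+36$ suffices, in any number of variables and with no further hypothesis on the extension. For $d\ge 6$ we also prove that degree $r/2+d/4-6$ does not suffice. Thus the coefficient $1/2$ is optimal, and a term linear in $d$ is necessary. For $d=3,4,5$ the required degree still grows linearly with $r$.
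\end{abstract}

\maketitle

\section*{Introduction}

The \emph{scheme length}, or \emph{cactus rank}, $\rsch(f)$ of a form $f$ of degree $d$ is the least length of a zero-dimensional scheme apolar to $f$ (see \cite{IK,RS}). The ranks of the catalecticant matrices of $f$ bound it from below, but they are often too small. The method of \cite{BCMT} remedies this by viewing $f$ as a derivative of a form $\tilde f$ of higher degree $D$. One then chooses the unknown coefficients of $\tilde f$ so that its middle catalecticant has low rank.

Bernardi, Brachat and Mourrain identified what this method computes. Write $\Kak_r^{d,0}$ and $\Gh_r^{d,0}$ for the sets of forms of scheme length, respectively generalized rank, at most $r$. Write $\Eh^{d,0}_{r,D}$ for the set of forms which have an extension of degree $D$ with middle catalecticant of rank at most $r$ (Definition \ref{def:E}). Their main theorem \cite[Theorem 3.7]{BBM} is the equality
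\begin{equation}\label{eq:main}
\Gh_r^{d,0}=\Kak_r^{d,0}=\Eh^{d,0}_{r,D}
\end{equation}
for $D=\max\{d,2r-1\}$. The degree $D$ determines the size of the matrix to be completed. We study the least degree $\delta(d,r)\ge d$ for which \eqref{eq:main} holds in every number of variables.

The threshold $2r$ also appears in the description of cactus varieties by catalecticant minors, due to Buczy\'nska and Buczy\'nski \cite{BB14} and refined by Buczy\'nski and Keneshlou \cite{BK}. Other criteria use more information than the rank. The algorithms of \cite{BT,BJR} impose the commutation of multiplication matrices, and \cite{BMT} assumes a bound on the regularity of an apolar scheme. For real positive semidefinite catalecticants, Blekherman \cite{Bl} reaches ranks close to $3D/2$. On the algebraic side, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} prove that the apolar algebra of $\tilde f$ has the weak Lefschetz property when its Hilbert function is at most $D+1$, and that this bound is sharp.

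Our main results are Theorems \ref{thm:upper} and \ref{thm:lower}. Together they give
$$
\frac r2+\frac d4-6\;<\;\delta(d,r)\;<\;\frac r2+4d+37\qquad\text{for all } d\ge 6,\ r\ge 1 .
$$
In particular $\delta(d,r)/r$ tends to $1/2$ for each fixed $d\ge6$. The upper bound holds for all $d\ge 3$. For $d=4,5$ we prove $\delta(d,r)>r/3-4$, and for $d=3$ we prove $\delta(3,r)>r/17-4$. We do not determine the leading coefficient in these three degrees, nor the exact lower order term for $d\geq 6$.

In the range of the upper bound, $\tilde f$ itself may have scheme length greater than $r$ (Example \ref{ex:monomial}). So one cannot extend $\tilde f$ further, and its coefficients of high order have to be changed. As in \cite{BB14,BMMN}, we start from the theorems of Macaulay, Green and Gotzmann, which here produce a curve of degree at most three. The main case is a line with a large finite module attached to it. We treat it by combining the determinant trick with a perturbation modelled on pole placement in linear systems theory \cite{Ka}.

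The lower bound comes from explicit forms whose scheme length we compute exactly, and which is asymptotically twice their catalecticant rank. They are relatives of the wild forms of \cite{BB15,HMV,DG}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:ext} defines the sets $\Eh^{d,0}_{r,D}$ and gives examples. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The field $\kk$ is algebraically closed of characteristic $0$. We put $S=\kk[x_0,\dots,x_n]$ and $R=\kk[x_1,\dots,x_n]$, with $n\ge1$, and we write $t$ for $x_1\in R$. The part of degree $i$ of a graded module $M$ is $M^i$. Setting $x_0=1$ identifies $S^i$ with the space $R^{\le i}$ of polynomials of degree at most $i$. We denote this identification, and its dual, by underlining.

The apolar product attaches to $f\in S^d$ a linear form $f^*\in(S^d)^*$, in such a way that $(k_0x_0+\dots+k_nx_n)^d$ corresponds to evaluation at $(k_0,\dots,k_n)$. Polynomials act on linear forms by $(g\cdot F)(p)=F(gp)$. A subscheme with saturated ideal $I$ is \emph{apolar} to $f$ if $f^*(I^d)=0$.

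For $F\in(S^D)^*$ and $a+b\le D$, let $H^{a,b}_F$ be the bilinear form $(p,q)\mapsto\underline F(pq)$ on $R^{\le a}\times R^{\le b}$. For $a+b=D$ these are the \emph{catalecticants} of $F$. Let $F^\perp\subset S$ be the annihilator of $F\neq0$, and let $A=S/F^\perp$. Then $F$ induces perfect pairings $A^a\times A^{D-a}\to\kk$, and $\dim A^a=\rank H_F^{a,D-a}$.

For $\Psi\in R^*$, let $H_\Psi$ be the form $(p,q)\mapsto\Psi(pq)$ on $R$. For $\varphi\in(R^{\le d})^*$ we put
$$c(\varphi)=\min\{\rank H_\Psi \mid \Psi\in R^*,\ \Psi_{|R^{\le d}}=\varphi\}.$$
The following reformulation is implicit in \cite[Section 3]{BBM}.

\begin{lemma}\label{lem:c}
We have $\rsch(f)\le c(\underline f^*)$, with equality if the coordinate $x_0$ is generic.
\end{lemma}
\begin{proof}
If $\Psi$ extends $\underline f^*$, then $\ker H_\Psi$ is an ideal of colength $\rank H_\Psi$, and it defines a scheme apolar to $f$. Conversely, a minimal apolar scheme lies in the chart $x_0\ne0$ when $x_0$ is generic. Let $I\subset R$ be its ideal. Then $\underline f^*$ vanishes on $I\cap R^{\le d}$, so it extends to a linear form on $R/I$.
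\end{proof}

We often use the following fact. When a bilinear form is restricted to subspaces of codimensions $a$ and $b$ in its two arguments, its rank drops by at most $a+b$.

For $\phi\in\kk(t)$, let $\Res\phi$ be the coefficient of $t^{-1}$ in the expansion of $\phi$ at infinity. For $0\ne P\in\kk[t]$, the form $\Res(ab/P)$ is nondegenerate on $\kk[t]/(P)$. Moreover $\Res(a/P)=0$ if $\deg a\le\deg P-2$.

\subsection{Growth of Hilbert functions}
We need the flat extension theorem in its algebraic form.

\begin{theorem}[\cite{CF,LM}]\label{thm:flat}
Let $F\in(S^D)^*$ and $2a+2\le D$. If $H_F^{a,a}$ and $H_F^{a+1,a+1}$ have the same rank $\rho$, then the restriction of $\underline F$ to $R^{\le 2a+2}$ extends to some $\Psi\in R^*$ with $\rank H_\Psi=\rho$.
\end{theorem}

\begin{lemma}\label{lem:MGG}
Let $I\subset S$ be a homogeneous ideal, $A=S/I$ and $h_k=\dim A^k$. Let $u$ be a generic linear form and $i\ge1$.
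\begin{itemize}
\item[(a)] If $h_i\le 4i-3$, then $h_{i+1}\le h_i+3$ and $\dim(A/uA)^i\le3$.
\item[(b)] If $h_i\le i$, then $h_{i+1}\le h_i$ and $(A/uA)^i=0$.
\item[(c)] If $h_i=h_{i+1}\le i$ and $I$ is generated in degrees $\le i+1$, then $h_k=h_i$ for all $k\ge i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h_i=\sum_k\binom{a_k}{k}$ be the $i$-th Macaulay expansion. The theorems of Macaulay and Green \cite[Section 4.2]{BH} give $h_{i+1}\le\sum\binom{a_k+1}{k+1}$ and $\dim(A/uA)^i\le\sum\binom{a_k-1}{k}$. In (a) we have $h_i<\binom{i+2}{2}$, so all $a_k\le k+1$. At most three terms have $a_k=k+1$, since four such terms add up to $4i-2$. In (b) no term has $a_k>k$. Part (c) is Gotzmann's persistence theorem \cite[Section 4.3]{BH}.
\end{proof}

\subsection{Pencils}
Let $U'\subset U$ be finite dimensional vector spaces, with a linear map $U'\to U$. We call \emph{envelope} of this map the $\kk[t]$-module $E$ generated by $U$, subject to the relations that $t$ acts on $U'$ by the given map. Consider the pencil formed by this map and the inclusion. Since the inclusion is injective, Kronecker's normal form \cite[Chapter XII]{Ga} reads
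\begin{equation}\label{eq:kron}
E=E_0\oplus\bigoplus_{k=1}^e\kk[t]\,b_k,\qquad U=E_0\oplus\bigoplus_{k=1}^e\kk[t]^{\le n_k}\,b_k ,
\end{equation}
and $U'$ is obtained from $U$ by lowering each $n_k$ by one. Here $E_0$ is the torsion submodule, $e=\dim U/U'$ and $n_1\ge\dots\ge n_e\ge0$.

\begin{lemma}\label{lem:torsion}
Let $Y\subset U$ be a subspace. If $y\in E$ is a torsion element modulo $\kk[t]Y$, then $y\in U+\kk[t]Y$.
\end{lemma}
\begin{proof}
By \eqref{eq:kron}, the sheaf $\mathcal U=E_0\oplus\bigoplus\mathcal O(n_k)$ on $\PP^1$ has sections $U$ over $\PP^1$ and $E$ over the affine line. The subsheaf $\mathcal Y$ generated by $Y$ is globally generated, so $H^1(\mathcal Y)=0$. Hence $U\to H^0(\mathcal U/\mathcal Y)$ is onto. The class of $y$ has finite support, so it extends by zero to a global section of $\mathcal U/\mathcal Y$.
\end{proof}

\begin{lemma}\label{lem:pers}
Let $M$ be a finitely generated graded $S$-module. Suppose that, for $i=j$ and $i=j+1$, the map $x_0:M^{i-1}\to M^i$ is injective with cokernel of dimension $e$, and $M^i=x_0M^{i-1}+x_1M^{i-1}$. View $M^{j-1}\subset M^j\subset M^{j+1}$ by means of $x_0$. Let $E$ be the envelope of $x_1:M^{j-1}\to M^j$, and put $E^{\le i}=\kk[t]^{\le i-j}M^j$ for $i\ge j$. Then:
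\begin{itemize}
\item[(a)] $E^{\le j+1}=M^{j+1}$, and the maps $x_k:M^j\to M^{j+1}$ extend to an $R$-module structure on $E$;
\item[(b)] $\tilde M=\bigoplus_{i\ge j}E^{\le i}$ is a graded $S$-module, on which $x_0$ acts by inclusion, and the identity of $M^j$ extends to an $S$-linear map $\tilde M\to M$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:kron}, $\tilde M$ is the $\kk[x_0,x_1]$-module generated by $M^j$ with the relations $x_1\cdot(x_0v)=x_0\cdot(x_1v)$ for $v\in M^{j-1}$. So it maps to $M$. In degree $j+1$ this map is onto, and both sides have dimension $\dim M^j+e$. Hence it is bijective in that degree.

The map $x_k:M^j\to M^{j+1}$ respects the relations, because $x_kv\in M^j$. It therefore extends to a $\kk[x_0,x_1]$-linear endomorphism of degree one of $\tilde M$, compatible with $\tilde M\to M$. This gives a $\kk[t]$-linear endomorphism of $E$. These endomorphisms commute on $M^{j-1}$. Since $M^j=M^{j-1}+tM^{j-1}$, this space generates $E$ over $\kk[t]$, so they commute on $E$.
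\end{proof}

In this situation the $\kk[t]$-torsion $E_0$ is an $R$-submodule of $E$.

\section{Extensions of bounded rank}\label{sec:ext}

Let $\Kak_r^{d,0}\subset\PP(S^d)$ be the set of $[f]$ with $\rsch(f)\le r$. Let $\Gh_r^{d,0}$ be the set of $[f]$ of generalized rank at most $r$ in the sense of \cite{BBM}. This means that, in suitable coordinates, $\underline f^*$ is the restriction of a sum of evaluations composed with differential operators, and that this sum generates an $R$-module of dimension at most $r$. By \cite[Theorem 3.7]{BBM}, $\Gh_r^{d,0}=\Kak_r^{d,0}$.

\begin{definition}\label{def:E}
For $D\ge d$, let $\Eh^{d,0}_{r,D}$ be the set of $[f]\in\PP(S^d)$ for which there are $u\in S^1\setminus\{0\}$ and $\tilde f\in S^D$ with
$$u^{D-d}\cdot\tilde f^*=f^*\qquad\text{and}\qquad\rank H_{\tilde f^*}^{\lceil D/2\rceil,\lfloor D/2\rfloor}\le r.$$
The \emph{extension degree} $\delta(d,r)$ is the least $D\ge d$ such that $\Eh^{d,0}_{r,D}=\Kak_r^{d,0}$ for all $n$.
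\end{definition}

For $D=\max\{d,2r-1\}$ this is the set $\Eh_r^{d,0}$ of \cite{BBM}. By Lemma \ref{lem:c}, and by passing to submatrices,
\begin{equation}\label{eq:chain}
\Kak_r^{d,0}\subset\Eh^{d,0}_{r,D+1}\subset\Eh^{d,0}_{r,D}.
\end{equation}

\begin{example}\label{ex:monomial}
Let $k\ge3$. The monomial $\tilde f=x_0^2x_1^{k-1}x_2^{k-1}$ has degree $D=2k$, and its middle catalecticant has rank $r=3k-2$. Its scheme length is $3k>r$ by \cite{RS}. Nevertheless, for $d\geq3$ and $k\ge 8d+70$, Theorem \ref{thm:upper} shows that every nonzero $f$ with $f^*=u^{D-d}\cdot\tilde f^*$ has scheme length at most $r$.
\end{example}

\begin{example}\label{ex:main}
Let $N\ge1$ and $N'\ge0$, and let $a_1,\dots,a_{N+N'}\in\kk$ be distinct. Suppose $n\ge 2N+N'+1$. Among $x_2,\dots,x_n$, single out variables $z_1,\dots,z_{N+N'},w_1,\dots,w_N$. Put $l_p=x_0+a_px_1$ and, for $D\ge3$,
$$
f_D=\sum_{p\le N}\Big(\tbinom D3z_p^3\,l_p^{D-3}+2\tbinom D2z_pw_p\,l_p^{D-2}\Big)+\sum_{p>N}\tbinom D2z_p^2\,l_p^{D-2}.
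$$
To describe $f_D^*$, consider the algebra
$$B_0=\prod_{p\le N}\kk[s_p]/(s_p^4)\times\prod_{p>N}\kk[s_p]/(s_p^3).$$
Let $\lambda_0\in B_0^*$ be the sum of the coefficients of the $s_p^3$ for $p\le N$ and of the $s_p^2$ for $p>N$. Map $S$ to $B_0$ by $x_0\mapsto1$, $x_1\mapsto(a_p)_p$, $z_p\mapsto s_p$, $w_p\mapsto s_p^2$, sending the other variables to $0$. Then $f_D^*$ is the pullback of $\lambda_0$. Hence $x_0^{D-d}\cdot f_D^*=f_d^*$ and $\rsch(f_d)\le4N+3N'$.

Let $T$ be the nilradical of $B_0$ modulo the socle. It has dimension $2N+N'$. The ideal $(x_2,\dots,x_n)$ has codimension $a+1$ in $S^a$, and on this ideal the catalecticants of $f_D$ factor through $T$. Therefore
\begin{equation}\label{eq:catbound}
\rank H_{f_D^*}^{a,D-a}\le 2N+N'+D+2\qquad(0\le a\le D).
\end{equation}
\end{example}

\section{Extensions of degree $r/2+O(d)$}\label{sec:upper}

Throughout this section $d\ge3$.

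\subsection{Modules attached to a line}
Let $K=(x_2,\dots,x_n)\subset R$, so that $R/K=\kk[t]$, and let $K^2$ be the square of this ideal. We call a bilinear form $\gamma$ on an $R$-module \emph{invariant} if it is symmetric and $\gamma(pv,v')=\gamma(v,pv')$ for all $p\in R$.

If $\gamma$ is an invariant form on $K$, its value on two monomials depends only on their product. Hence $\gamma(y,y')=\psi(yy')$ for a linear form $\psi$ on $K^2$. We say that $\gamma$ \emph{matches} $\varphi\in(R^{\le d})^*$ if $\psi=\varphi$ on $K^2\cap R^{\le d}$. Equivalently,
$$\gamma(qx_k,x_l)=\varphi(qx_kx_l)\qquad\text{for } k,l\ge2 \text{ and } q\in R^{\le d-2}.$$

\begin{lemma}\label{lem:close}
Let $\gamma$ be an invariant form of rank $\tau$ on $K$ which matches $\varphi$. Suppose that $\gamma(pK,K)=0$ for some $p\in R$ whose class in $\kk[t]$ has degree $N>d$. Then $c(\varphi)\le\tau+2N$.
\end{lemma}
\begin{proof}
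Suppose that $a+y+pb=0$ with $a\in R^{\le d}$, $y\in K^2$ and $b\in R$. Comparing degrees in $R/K$ gives $a,b\in K$. Comparing degrees in the free $\kk[t]$-module $K/K^2$ then gives $a,b\in K^2$. So $\varphi(a)+\psi(y)=-\psi(pb)=0$.

It follows that some $\Psi\in R^*$ equals $\varphi$ on $R^{\le d}$, $\psi$ on $K^2$ and $0$ on $pR$. The restriction of $H_\Psi$ to $K+pR$ has rank $\tau$, and this subspace has codimension $N$.
\end{proof}

Taking for $p$ a multiple of the characteristic polynomial of $t$ on $K/\ker\gamma$ gives $c(\varphi)\le3\tau+O(d)$. We now replace $3\tau$ by $2\tau$.

A \emph{model} of $\varphi$ is a finite dimensional $R$-module $T$, with a nondegenerate invariant form $\beta$ and an $R$-linear map $\iota:K\to T$, such that $\iota^*\beta$ matches $\varphi$. A matching form $\gamma$ of rank $\tau$ gives the model $K/\ker\gamma$, of dimension $\tau$.

\begin{lemma}\label{lem:feedback}
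If $\varphi$ has a model of dimension $\tau$, then it has a model $T$ of dimension at most $\tau+d-1$ which contains a submodule $U$ with
$$KU=0\qquad\text{and}\qquad U^\perp=U+KT.$$
\end{lemma}
\begin{proof}
In any model, $T_0=\{v\in T\mid Kv=0\}$ equals $(KT)^\perp$. So the two conditions say that $U^\perp\cap T_0=U$.

In the given model, choose a maximal isotropic submodule $U$ of $T_0$ and put $W=(U^\perp\cap T_0)/U$. By maximality, $t$ has no isotropic eigenvector in $W$. Now a nonzero radical, an eigenspace of dimension at least two, or a nontrivial Jordan block would each provide such a vector. So $W$ has an orthonormal basis of eigenvectors, with distinct eigenvalues $a_1,\dots,a_\sigma$.

Put $P=\prod(t-a_i)$, and choose $\ell\in\{d-2,d-1\}$ with $\sigma+\ell$ even. Euclidean division gives
$$t^{\sigma+\ell}=PG-Q,\qquad\deg G=\ell,\quad\deg Q<\sigma .$$
Write $Q/P=\sum\xi_i^2/(t-a_i)$. Let $\xi\in U^\perp\cap T_0$ lift the vector of $W$ with coordinates $\xi_i$.

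Let $\tilde T$ be the orthogonal sum of $T$ and $\kk[t]/(G)$, the latter with the form $\Res(ab/G)$. Let the variables act on $\tilde T$ by
$$
t\,(v,a)=\big(tv+\Res(a/G)\,\xi,\ ta+\beta(\xi,v)\big),\qquad x_k\,(v,a)=(x_kv,0)\quad(k\ge2).
$$
These operators are self-adjoint. They commute because $K\xi=0$. The assignment $x_k\mapsto(\iota(x_k),0)$ respects the Koszul relations, so it defines an $R$-linear map $K\to\tilde T$. By induction, $t^i(v,0)=(t^iv,a)$ with $\deg a<i$, as long as $i\le\ell$. Since $\ell\ge d-2$, it follows that $\tilde T$ is a model of $\varphi$.

We have $\tilde T_0=T_0\oplus\kk[t]/(G)$. As $\xi\perp U$, the space $U$ is still an isotropic submodule, and
$$(U^\perp\cap\tilde T_0)/U=W\oplus\kk[t]/(G).$$
This space is nondegenerate and has even dimension. By the Schur complement formula, the characteristic polynomial of $t$ on it is
$$PG\Big(1-\frac QP\cdot\frac1G\Big)=t^{\sigma+\ell}.$$
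Enlarge $U$ to a maximal isotropic submodule $\tilde U$ of $\tilde T_0$. The space $(\tilde U^\perp\cap\tilde T_0)/\tilde U$ has even dimension. On it, $t$ is nilpotent and, as above, has simple eigenvalues. So this space is zero.
\end{proof}

\begin{proposition}\label{prop:line}
If an invariant form of rank $\tau$ on $K$ matches $\varphi$, then $c(\varphi)\le2\tau+6d$.
\end{proposition}
\begin{proof}
Take $T$ and $U$ from Lemma \ref{lem:feedback}, and put $s=\dim U$. As $U$ is isotropic, $2s\le\dim T$. The $\kk[t]$-module $T/U^\perp$ is dual to $U$. Choose generators $v_1,\dots,v_a$ of the $R$-module $T$ whose classes give a decomposition
$$T/U^\perp=\bigoplus_{i=1}^a\kk[t]/(P_i),$$
where every $P_i$ divides $P_1$, and $P_i=1$ is allowed. Then $P_1U=0$ and $\sum\deg P_i=s$. Let $\chi:T\to\kk[t]/(P_1)$ be the first coordinate, and put $P'=P_2\cdots P_a$.

Since $U^\perp=U+KT$, we can write
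$$P_iv_i-\sum_k\kappa_{ik}v_k=u_i,\qquad\kappa_{ik}\in K,\quad u_i\in U.$$
Let $p=\det(\mathrm{diag}(P_i)-\kappa)$. Its class modulo $K$ is $P_1P'$. Multiply the system by the adjugate matrix and use $KU=0$. This gives $pv_1=P'u_1$, and $pv_i=0$ for $i\ge2$. Hence $pv=\chi(v)\,pv_1$ for all $v\in T$, and by invariance
$$\beta(pv,v')=\beta\big(v_1,\chi(v)\chi(v')P'u_1\big).$$

Put $\ell=d-2$. Choose $\theta\in\kk[t]$ such that $\beta(v_1,t^\ell q\,u_1)=\Res(q\theta/P_1)$ for all $q\in\kk[t]$. Let $w,w':K\to\kk[t]$ be the $R$-linear maps which send $x_k$ to the representatives of degree $<\deg P_1$ of $\chi\iota(x_k)$ and $\theta\chi\iota(x_k)$. Define an invariant form on $K$ by
$$\eta(y,y')=\Res\frac{w(y)w'(y')+w'(y)w(y')}{2\,t^\ell P_1^2},$$
and put $\gamma=\iota^*\beta-\eta$. We check three properties of $\gamma$.

First, $\eta(qx_k,x_l)=0$ for $q\in R^{\le \ell}$, since the numerator has degree at most $\ell+2\deg P_1-2$. So $\gamma$ matches $\varphi$.

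Second, we have
$$\eta(t^\ell py,y')=\Res\frac{P'\,\theta\,\chi\iota(y)\,\chi\iota(y')}{P_1}=\beta\big(t^\ell p\,\iota(y),\iota(y')\big).$$
So $\gamma(t^\ell pK,K)=0$.

Third, $K_1=\iota^{-1}(U^\perp)$ has codimension at most $s$ in $K$. On $K_1$ the form $\iota^*\beta$ has rank at most $\dim T-2s$. The values of $w$ and $w'$ on $K_1$ are multiples of $P_1$, so $\eta$ has rank at most $2\ell$ there. Thus $\rank\gamma\le\dim T+2\ell$.

Now apply Lemma \ref{lem:close} to $\gamma$ and $t^{d+1}p$. We obtain
\[c(\varphi)\le\dim T+2\ell+2(s+d+1)\le2\dim T+4d-2\le2\tau+6d.\qedhere\]
\end{proof}

\subsection{Apolar algebras with small Hilbert function}
In this subsection we fix $F\in(S^{2m})^*$ and $g\in S^{2m-d}$ with $f^*=g\cdot F\ne0$. We put $A=S/F^\perp$, $h_i=\dim A^i$ and $h=h_m$, and we assume
\begin{equation}\label{eq:hyp}
h\le4m-8d-7.
\end{equation}
In particular $h\le 4m-31$ and $m-4>d$. We take $x_0,x_1$ generic, and we put $\varphi=\underline f^*$ and $e_i=\dim(A/x_0A)^i$. By duality, the kernel of $x_0:A^{i-1}\to A^i$ has dimension $e_{2m-i+1}$.

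\begin{lemma}\label{lem:window}
There is $j$ with $m-4\le j\le m-1$ such that, for $j'=2m-j$,
$$e_j=e_{j+1}=:e\le3,\qquad e_{j'}=e_{j'+1}=:e'\le e,\qquad h_j+e-e'\le h.$$
Moreover $A^i=x_0A^{i-1}+x_1A^{i-1}$ for all $i\ge j$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:MGG}(a), $h_{m-4}=h_{m+4}\le h+12\le4(m-4)-3$, and then $e_{m-4}\le3$. Apply Lemma \ref{lem:MGG}(b) to $A/x_0A$. It shows that $e_i$ is non-increasing for $i\ge m-4$, and it gives the last assertion.

The five numbers $h_i-h_{i-1}=e_i-e_{2m-i+1}$, for $m-4\le i\le m$, are therefore non-increasing and lie in $\{0,1,2,3\}$. Two consecutive ones are equal, say for $i=j$ and $i=j+1$. Both $e_i$ and $-e_{2m-i+1}$ are non-increasing, so both are constant at that step. Finally $h_j+e-e'=h_{j+1}\le h$.
\end{proof}

We treat the cases $e'=0$ and $e'\ge1$ separately.

\begin{lemma}\label{lem:caseI}
If $e'=0$, then $c(\varphi)\le h+21$.
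\end{lemma}
\begin{proof}
Here $x_0$ is injective on $A^i$ for all $i\le j$. Apply Lemma \ref{lem:pers} to $M=A$. The module $E$ is generated by $x_0^j$, so it is a quotient algebra of $R$, and $E^{\le j}=A^j$ is the image of $R^{\le j}$. Since $A^d\to A^j$ is injective, $\varphi$ is well defined on the image of $R^{\le d}$ in $E$. If $e=0$, then $\dim E=h_j\le h$ and we are done.

Assume $e\ge1$. With the notation \eqref{eq:kron}, put
$$N=\max\{2m-j,\ n_1-j+d+1\}.$$
Let $\lambda$ be the linear form on $E^{\le2m}$ induced by $F$. The ideal $E_0$ embeds in $A^{j+1}$, which is dual to $A^{2m-j-1}$. So every linear form on $E_0$ is $v\mapsto\lambda(qv)$ for some $q\in R^{\le2m-j-1}$. Choose $q$ representing $v\mapsto\lambda(t^Nv)$, and put $p=t^N-q$. Then $pE_0\subset E_0$ is an ideal on which $\lambda$ vanishes. Hence all linear forms on $E_0$ vanish on it, and $pE_0=0$.

Grade the $\kk[t]$-module $\bar E=E/E_0$ by $\deg(t^ab_k)=a+j-n_k$. The degree of an arbitrary element is that of its top component. Each variable commutes with $t$ and maps $E^{\le j}$ into $E^{\le j+1}$, so it raises degrees by at most one. As $\deg q<N$, the element $p$ acts on top components as $t^N$. Therefore $p$ is injective on $\bar E$ with cokernel of dimension $eN$. Moreover, nonzero elements of $p\bar E$ have degree at least $N+j-n_1>d$.

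On the other hand, elements of $R^{\le d}$ have degree at most $d$ in $\bar E$, because $t^{j-d}R^{\le d}$ maps into $E^{\le j}$. Together with $pE_0=0$, this shows that $pE$ meets the image of $R^{\le d}$ only in $0$. So $\varphi$ extends to $E/pE$, and
$$c(\varphi)\le\dim E_0+eN.$$

It remains to estimate this number. Put $\mu=\sum(n_k+1)=h_j-\dim E_0$. The $\kk(t)$-algebra $\bar E\otimes\kk(t)$ has dimension $e$, so it has a basis of monomials of degrees at most $0,1,\dots,e-1$. We may also exchange one of these monomials for $b_1$. For each of the two bases, count the multiples by powers of $t$ which lie in $E^{\le j}$. Since $e\le3$, we get
$$\mu\ge ej,\qquad\mu\ge n_1+1+(e-1)(j-1).$$
If $N=2m-j$, then $N\le j+8$, and $\dim E_0+eN\le h_j+8e\le h+7e\le h+21$.

Otherwise $N\le\mu-ej+e-1+d$, so that
$$eN-\mu\le(e-1)\mu-e^2j+e(e-1+d).$$
By \eqref{eq:hyp}, $\mu\le h\le4j-8d+9$. For $e=1,2,3$ the right-hand side is thus at most $d-j$, $11-6d$ and $24-13d-j$ respectively. These numbers are negative, so $\dim E_0+eN\le h_j\le h$.
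\end{proof}

\begin{lemma}\label{lem:caseII}
If $e'\ge1$, then $c(\varphi)\le h$.
\end{lemma}
\begin{proof}
\emph{Step 1: we find a line.} Let $I$ be generated by the elements of $F^\perp$ of degree at most $j'+1$. By Lemma \ref{lem:MGG}(c), $S/(I,x_0)$ has Hilbert polynomial $e'$. As $x_0$ is generic, $I$ defines a scheme of dimension one and degree $e'$. Let $J$ be the intersection of the primary components of $I$ which define curves. As $x_0,x_1$ are generic, $S/J$ is a torsion-free $\kk[x_0,x_1]$-module of rank $e'$.

Put $\bar J=JA$, and let $J'\subset A$ be its annihilator. We have $(A/\bar J)^i=(S/J)^i$ for $i\le j'+1$. So for $i\ge j-1$ the space $(J')^i$ is dual to $(S/J)^{2m-i}$, and $x_0:(J')^i\to(J')^{i+1}$ is onto.

Let $j-1\le i\le j'$. Then the image $V$ of $(J')^i$ in $(S/J)^i$ satisfies $x_1V\subset x_0V$. If $V\neq0$, some $x_1-ax_0$ kills a nonzero element of $V$, which is impossible. Hence $(J')^i\subset\bar J^i$.

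Put $M=\bar J/(\bar J\cap J')$. The form $F$ pairs $M^i$ perfectly with $M^{2m-i}$, and
$$\dim M^i=h_i-\dim(S/J)^i-\dim(S/J)^{2m-i}\qquad(j-1\le i\le j').$$
If $e'\ge2$, then $1$ and some variable are independent in $S/J$ over $\kk[x_0,x_1]$. This gives $\dim(S/J)^m\ge2m+1$ and $h\ge4m+2$, against \eqref{eq:hyp}. So $e'=1$ and $J$ is the ideal of a line. We choose the remaining coordinates so that $J=(x_2,\dots,x_n)$. Then $\dim M^i=h_i-2m-2$ in the above range.

\smallskip
\emph{Step 2: we extend the module $M$.} In degrees at most $j'+1$ we have $A=\kk[x_0,x_1]\oplus\bar J$. Hence $M^i=x_0M^{i-1}+x_1M^{i-1}$ for $i=j,j+1$. Also, since $e'=1$, we have $M^i=x_0M^{i-1}$ for $i=j',j'+1$. By duality, $x_0:M^{i-1}\to M^i$ is injective for $i=j,j+1$. Its cokernel has dimension $h_i-h_{i-1}=e-1$.

Lemma \ref{lem:pers} now gives an $R$-module $E$ of rank $e-1\le2$ over $\kk[t]$. The assignment $x_k\mapsto x_0^{j-1}x_k$ defines an $R$-linear surjection $\iota:K\to E$, which maps $K\cap R^{\le j}$ onto $M^j$.

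If $E$ had rank two, then $E\otimes\kk(t)$ would have a basis coming from $K\cap R^{\le2}$. This would give $\dim M^j\ge2(j-1)$ and $h\ge 2m+2j\geq 4m-8$, against \eqref{eq:hyp}. So either $E=E_0=M^j$, or
$$E=E_0\oplus\kk[t]\,b,\qquad M^j=E_0\oplus\kk[t]^{\le\nu}\,b.$$
In the second case $\nu\ge j-1$, because some $\iota(x_k)$ lies outside $E_0$.

\smallskip
\emph{Step 3: we extend the pairing.} Pull back the pairing on $M^m$ to a symmetric form $\beta_0$ on $E^{\le m}$. By Lemma \ref{lem:pers}(b), we have $\beta_0(x_kv,v')=\beta_0(v,x_kv')$ for $v,v'\in E^{\le m-1}$. We also have $\beta_0(\iota y,\iota y')=\underline F(yy')$ for $y,y'\in K\cap R^{\le m}$.

We claim that $\beta_0$ extends to an invariant form $\beta$ on $E$. This is clear if $E=E_0$. Otherwise put $\beta(v,t^ib)=\beta_0(t^iv,b)$ for $v\in E_0$, and complete the Hankel matrix $\beta_0(t^ib,t^{i'}b)$ to any infinite Hankel matrix. The resulting symmetric form $\beta$ extends $\beta_0$, and $t$ is self-adjoint for it.

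Consider the skew form $\beta(x_kv,v')-\beta(v,x_kv')$. Again $t$ is self-adjoint for it. It vanishes on $E_0\times E^{\le m-1}$, hence on $E_0\times E$. On $\kk[t]b$ it is both skew and Hankel, hence zero. This proves the claim.

Put $\beta_1(v,v')=\beta(\underline g\,v,v')$. Every monomial of $K^2$ of degree at most $2m$ is a product of two monomials of $K\cap R^{\le m}$. It follows that $\iota^*\beta_1$ matches $\varphi$.

\smallskip
\emph{Step 4: we make the rank finite.} If $E=E_0$, then $\rank\beta_1\le\dim M^j$. Otherwise choose a monic $q\in\kk[t]$ with $qE_0=0$, of degree
$$N=\max\{\dim E_0,\ 2(\nu-j)+d+1\}.$$
Change the values $\beta_1(t^ib,t^{i'}b)$ with $i+i'\ge N$, so that the Hankel sequence satisfies the recurrence with characteristic polynomial $q$. The values on $E_0\times E$ are unchanged. So the new form $\beta_2$ is invariant, by the argument of Step 3.

For $i\le j$ we have $\iota(K\cap R^{\le i})\subset E_0+\kk[t]^{\le\nu-j+i}b$. Since $N>2(\nu-j)+d$, the form $\iota^*\beta_2$ still matches $\varphi$. As $qE\subset\ker\beta_2$,
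$$\rank\beta_2\le\dim E_0+N\le2(\dim E_0+\nu-j+1)+d-1=2(\dim M^j-j)+d-1.$$
By \eqref{eq:hyp}, $\dim M^j\le h-2m-2\le2j$.

In both cases we have therefore found a matching form of rank at most $\dim M^j+d-1\le h-2m+d-3$. Proposition \ref{prop:line} and \eqref{eq:hyp} give
\[c(\varphi)\le2h-4m+8d-6\le h.\qedhere\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:upper}
Let $d\ge3$, $r\ge1$ and $D\ge r/2+4d+36$. For a nonzero $f\in S^d$, the following conditions are equivalent:
\begin{itemize}
\item $f$ has scheme length at most $r$;
\item $f$ has generalized rank at most $r$;
\item $f$ has an extension of degree $D$ whose middle catalecticant has rank at most $r$.
\end{itemize}
That is, $\Gh_r^{d,0}=\Kak_r^{d,0}=\Eh^{d,0}_{r,D}$.
\end{theorem}
\begin{proof}
By \eqref{eq:chain} and the equality $\Gh_r^{d,0}=\Kak_r^{d,0}$, it remains to prove $\Eh^{d,0}_{r,D}\subset\Kak_r^{d,0}$. Let $u$ and $\tilde f$ be as in Definition \ref{def:E}, with coordinates chosen so that $u=x_0$. Put $m_0=\lfloor D/2\rfloor$, $m=m_0-21$ and $\rho(a)=\rank H^{a,a}_{\tilde f^*}$. The hypothesis gives $\rho(m_0)\le r\le4m_0-8d-70$ and $m\ge d$.

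If $\rho(a)=\rho(a+1)$ for some $m\le a<m_0$, then $\rsch(f)\le r$ by Theorem \ref{thm:flat} and Lemma \ref{lem:c}. Otherwise
$$h:=\rho(m)\le r-21\le4m-8d-7.$$
So \eqref{eq:hyp} holds for $F=u^{D-2m}\cdot\tilde f^*$ and $g=u^{2m-d}$. We pass to generic coordinates. Then Lemmas \ref{lem:caseI}, \ref{lem:caseII} and \ref{lem:c} give $\rsch(f)\le h+21\le r$.
\end{proof}

Taking closures, we get the corresponding improvement of \cite[Corollary 3.8]{BBM}.

\begin{corollary}\label{cor:border}
For $d\ge 3$ and $D\ge r/2+4d+36$, the cactus variety $\Kak_r^d=\overline{\Kak_r^{d,0}}$ is the Zariski closure of $\Eh^{d,0}_{r,D}$.
\end{corollary}

\section{Optimality of the extension degree}\label{sec:lower}

We now bound from below the scheme length of the form $f_d$ of Example \ref{ex:main}, for $d\ge3$.

Let $u$ be a generic linear form. Lemma \ref{lem:c}, in the chart $u=1$, gives an algebra $B$ of dimension $\rsch(f_d)$ and $\lambda\in B^*$ such that the pairing $\lambda(xy)$ is nondegenerate. The image of $u$ in $B_0$ is a unit, and we put $\lambda_1=u^d\cdot\lambda_0$. From now on $t,z_p,w_p$ denote the classes of $x_1/u,z_p/u,w_p/u$, in $B$ or in $B_0$. We use only the following property:
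\begin{equation}\label{eq:agree}
\text{$\lambda$ and $\lambda_1$ agree on polynomials of degree at most $d$ in $t,z_p,w_p$.}
\end{equation}

In $B_0$, the elements $z_p$ and $w_p$ are unit multiples of $s_p$ and $s_p^2$. The element $t$ takes distinct values $\alpha_p$ at the $N+N'$ points of $B_0$. Choose $\epsilon_p\in\kk[t]$ acting on $B\times B_0$ as the projector onto the generalized $\alpha_p$-eigenspace of $t$.

Let $Z=\langle z_1,\dots,z_N\rangle\subset B$, and write $v=\sum v_pz_p$ for $v\in Z$. Below, $Z^k$ is the span of the products of $k$ elements of $Z$.

The next lemma is the key estimate. It is in the spirit of Kneser-type inequalities for products of subspaces and of the splitting theorem of \cite{LP}, although we use neither.

\begin{lemma}\label{lem:product}
If $d\ge4$, then $X=Z^2+tZ^2+Z^3\subset B$ has dimension at least $2N$.
\end{lemma}
\begin{proof}
Let $\mathfrak a\subset B$ be the annihilator of $Z$. Bars denote images in $\bar B=B/\mathfrak a$. Define $\pi:\bar B\to\kk^N$ by $\pi_p(\bar x)=\lambda(xz_p)$. By \eqref{eq:agree} there are constants $\kappa_p\ne0$ such that
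$$\pi_p(\overline{vv'})=\kappa_pv_pv'_p,\qquad\pi_p(t\,\overline{vv'})=\alpha_p\kappa_pv_pv'_p,\qquad\pi(\overline{Z^3})=0$$
for $v,v'\in Z$. In particular $\dim Z=N$ and $\pi(\bar X)=\kk^N$.

Put $U=\overline{Z^2}$ and $U'=\{x\in U\mid tx\in U\}$. Let $E$ be the envelope of $t:U'\to U$. The natural map $E\to\bar B$ is injective on $U+tU$, by the definition of $U'$. The restriction of $\pi$ to $U$ extends to a $\kk[t]$-linear map $\hat\pi:E\to\kk^N$, where $t$ acts on $\kk^N$ by $\mathrm{diag}(\alpha_p)$.

\smallskip
\emph{Step 1: choice of two elements of $Z$.} For $z\in Z$, consider the $\kk(t)$-linear map
$$\mu_z:Z\otimes\kk(t)\to E\otimes_{\kk[t]}\kk(t),\qquad v\mapsto\overline{zv}.$$
Let $\rho$ be the maximal rank of these maps. A nonzero minor of size $\rho$ is a form of degree $\rho$ in the coordinates of $z$, so it has a monomial in at most $\rho$ of them. We can therefore fix $z$ with $\rank\mu_z=\rho$ whose support $P\subset\{1,\dots,N\}$ satisfies $|P|\le\rho$.

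Let $v$ be a general element of $Z'=\{v'\in Z\mid zv'\in\mathfrak a\}$, and let $G$ be its support. Then $\dim Z'\le|G|$. Also $G\cap P=\emptyset$, since $\pi(\overline{zv})=0$.

Put $Y=\overline{zZ}$. The module $M=\kk[t]Y\subset E$ has rank $\rho$. Hence, in $E$ and so in $\bar B$,
\begin{equation}\label{eq:Y}
\dim(Y+tY)\ge\dim Y+\rho\ge N-|G|+|P|.
\end{equation}

As $\mu_z$ has maximal rank, every $\mu_{z'}$ maps $\ker\mu_z$ into the image of $\mu_z$. Otherwise $\mu_z+a\mu_{z'}$ would have larger rank for general $a$; this is Flanders' argument \cite{Fl}. So $M'=M+\kk[t]\overline{vZ}$ is torsion modulo $M$. By Lemma \ref{lem:torsion},
$$M'=U_0+M,\qquad\text{where }U_0=U\cap M'.$$

\emph{Step 2: eigenspaces.} Multiplication by $v$ is well defined from $\bar B$ to $B$. The composite map $E\to B$ kills $M$. Hence
$$L:=\kk[t]\,v^2Z=vM'=vU_0\subset Z^3 .$$
The identity $\lambda(vy)=\sum_pv_p\hat\pi_p(y)$ holds for $y\in U_0$ by definition. It holds for $y\in M$ because both sides vanish. So it holds on $M'$, which gives
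\begin{equation}\label{eq:moments}
\lambda\big(q(t)\,v^2z_p\big)=q(\alpha_p)\,\kappa_pv_p^2\qquad\text{for all } q\in\kk[t] \text{ and } p\le N.
\end{equation}

Put $L'=L+vL$, which is stable under $t$. Let $p\in G$ and $\sigma_p=\epsilon_pv^2z_p\in L$. By \eqref{eq:moments}, $\lambda(\sigma_p)\ne0$.

Suppose that $\epsilon_pL'$ has dimension one. Then $\lambda$ is injective on it. For $k\ne p$, \eqref{eq:moments} gives $\epsilon_pv^2z_k=0$, so $z_k\sigma_p=0$. Moreover $v\sigma_p\in\epsilon_pL'\cap Z^4$ and $\lambda(Z^4)=0$, so $v\sigma_p=0$. As $v_p\ne0$, we conclude that $\sigma_p\in\mathfrak a$.

Thus, for each $p\in G$, either $\dim\epsilon_pL'\ge2$ or $\sigma_p\in L\cap\mathfrak a$. Summing over $G$,
\begin{equation}\label{eq:L}
\dim L'+\dim(X\cap\mathfrak a)\ge2|G|.
\end{equation}

\emph{Step 3: the count.} Let $X_1=U_0+tY+\bar L\subset\bar X$. Multiplication by $v$ maps $X_1$ onto $L'$ and kills $Y+tY$. By \eqref{eq:Y},
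$$\dim X_1\ge\dim L'+N-|G|+|P|.$$
The vectors of $\pi(X_1)$ are supported on $P\cup G$, while $\pi(\bar X)=\kk^N$. So $\dim\bar X\ge\dim X_1+N-|P|-|G|$. Combining these inequalities with \eqref{eq:L} gives $\dim X=\dim\bar X+\dim(X\cap\mathfrak a)\ge2N$.
\end{proof}

\begin{proposition}\label{prop:length}
The forms of Example \ref{ex:main} satisfy:
\begin{itemize}
\item[(a)] $\rsch(f_d)=4N+3N'$ if $d\ge2N'+6$;
\item[(b)] $\rsch(f_d)\ge3N$ if $d\ge4$ and $N'=0$;
\item[(c)] $\rsch(f_d)\ge\frac{17}8N$ if $d\ge3$ and $N'=0$.
\end{itemize}
\end{proposition}
\begin{proof}
The form $\lambda_1$ induces a nondegenerate pairing on the module $T$ of Example \ref{ex:main}. Let $V\subset B$ be the span of all the $z_p$ and $w_p$. By \eqref{eq:agree}, $V$ is isometric to $T$. Let $\theta:B\to V\simeq T$ be the orthogonal projection. If $q$ is a polynomial of degree less than $d$ in the ideal of the $z_p$ and $w_p$, then $\theta(q)$ is the class of $q$ in $T$.

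In particular $\theta(X)=\langle w_1,\dots,w_N\rangle$ for $d\ge4$. Lemma \ref{lem:product} then gives
\begin{equation}\label{eq:ker}
\dim(X\cap\ker\theta)\ge N.
\end{equation}
This proves (b).

\smallskip
For (a), put $V_0=V+X+\langle z_p^2\mid p>N\rangle$ and $V_i=\kk[t]^{\le i}V_0$. The elements of $V_{N'}$ are given by polynomials of degree at most $N'+3\le d/2$. So, on $V_{N'}$, the map $\theta$ to $T$ preserves the pairings and satisfies $\theta(tx)=t\,\theta(x)$. Hence $Q=V_{N'}\cap\ker\theta$ is orthogonal to $V_{N'}$, and
$$\dim B\ge\dim V_{N'}+\dim Q=2N+N'+2\dim Q.$$
It is enough to show that $\dim Q\ge N+N'$. If the chain $V_0\subset\dots\subset V_{N'}$ is strictly increasing, this follows from \eqref{eq:ker}, because $\theta(V_0)=T$.

Otherwise $V_{N'}$ is stable under $t$. Let $k=3$ for $p\le N$ and $k=2$ for $p>N$. Then $\epsilon_pz_p^k\in Q$. Since $\theta(\epsilon_pz_p)=z_p$, we have
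$$\lambda(\epsilon_pz_p\cdot z_p^{k-1})=\lambda_1(z_p^k)\ne0.$$
So these $N+N'$ elements of $Q$ are nonzero. They lie in distinct generalized eigenspaces of $t$, hence they are independent.

\smallskip
For (c), put $C=\ker\theta$ and $s=\dim C=\dim B-2N$. We must show that $N\le8s$. Let $G$ be the set of $p$ such that $\alpha_p$ is an eigenvalue of $t$ on $B$.

For $x\in V$ we have $xV\subset\langle w_1,\dots,w_N\rangle+C$ and $xw_p\in C$. So $x^2B\subset C+xC+x^2C$ has dimension at most $3s$. On the other hand, $B$ has at least $|G|$ maximal ideals and $V$ has codimension $s$. So some $x\in V$ lies outside at least $|G|-s$ maximal ideals. Hence $|G|\le4s$.

Choose a maximal set $P\subset\{1,\dots,N\}$ for which some $z\in Z$, supported on $P$, satisfies
$$\dim zB\ge2|P|-|P\cap G|.$$
Since $zB\subset\langle w_p\mid p\in P\rangle+C+zC$, we get $|P|\le2s+|G|\le6s$.

Suppose that $N-|P|>2s$. For $v\in Z$ supported outside $P$, we have $zv\in C$. So there is such a $v\ne0$ with $zv=0$ and $tv\in V$. Fix $p$ with $v_p\ne0$. Because $tv\in V$, property \eqref{eq:agree} in degree three gives
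$$\lambda(z_pv^2)\ne0,\qquad\lambda(tz_pv^2)=\alpha_p\,\lambda(z_pv^2).$$
Thus $\dim z_pv^2B\ge1$, and equality forces $p\in G$.

The kernel of the form $\lambda(zxy)$ contains $vB$. On $vB$, the form $\lambda(z_pxy)$ has rank $\dim z_pv^2B$. So for general $a\in\kk$,
$$\dim\,(z+az_p)B\ge\dim zB+\dim z_pv^2B .$$
This contradicts the maximality of $P$. Hence $N\le|P|+2s\le8s$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge r$ and $D\ge d$. The inclusion $\Kak_r^{d,0}\subset\Eh^{d,0}_{r,D}$ is strict in each of the following cases:
\begin{itemize}
\item[(a)] $d\ge6$ and $D\le r/2+d/4-6$;
\item[(b)] $d\ge4$ and $D\le r/3-4$;
\item[(c)] $d\ge3$ and $D\le r/17-4$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:catbound}, it suffices to find $N$ and $N'$ with
$$2N+N'+D+2\le r<\rsch(f_d).$$
The first inequality also ensures that there are enough variables.

In case (a), take $N'=\lfloor d/2\rfloor-3$. The hypothesis gives $r>3N'$, and we take $N=\lfloor(r-3N')/4\rfloor+1$. By Proposition \ref{prop:length}(a), $\rsch(f_d)=4N+3N'>r$. Since $N'\ge(d-7)/2$,
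$$2N+N'+D+2\le\frac r2-\frac{N'}2+D+4\le r.$$

In cases (b) and (c), take $N'=0$, with $N=\lfloor r/3\rfloor+1$ and $N=\lfloor8r/17\rfloor+1$ respectively. Then apply the corresponding part of Proposition \ref{prop:length}.
\end{proof}

\begin{corollary}
For $d\ge6$ and $r\ge1$,
$$\frac r2+\frac d4-6<\delta(d,r)<\frac r2+4d+37,$$
and so $\lim_{r\to\infty}\delta(d,r)/r=1/2$. For every fixed $d\ge3$, the function $\delta(d,r)$ has linear growth in $r$.
\end{corollary}

\begin{remark}
The bound \eqref{eq:catbound} holds for all catalecticants of $f_D$. So Theorem \ref{thm:lower} remains true if Definition \ref{def:E} requires all catalecticants of $\tilde f$ to have rank at most $r$.
\end{remark}

\begin{remark}
We have not optimized the term $4d+36$. For $r\le(8d+74)/3$, the degree $\max\{d,2r-1\}$ of \cite{BBM} is at least as good. Theorem \ref{thm:lower} concerns the sets themselves and not their closures, so we do not claim that Corollary \ref{cor:border} is optimal.
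\end{remark}

\end{document}
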